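\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\len}{len}

\title{\Large A tight $3/2$-approximation algorithm for the minimum sum of radii problem with outliers and generalized lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum sum of radii problem with outliers, we open at most $k$ centers in a metric space, assign all but $m$ points to them, and pay the sum of the cluster radii.
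Buchem, Ettmayr, Rosado, and Wiese gave a $(3+\epsilon)$-approximation for it, and a $(3.5+\epsilon)$-approximation under generalized lower bounds, where each center accepts only the clusters in a given upward closed family.
The first ratio has since been improved to $1+\epsilon$.

We determine the optimal ratio for the general problem.
We give a deterministic polynomial time $3/2$-approximation algorithm for generalized lower bounds with outliers.
If all points have the same family, the ratio improves to $4/3$.
Neither ratio contains an $\epsilon$, and both are best possible.
Any smaller ratio is $\mathsf{NP}$-hard to achieve, already for two centers and no outliers, and needs exponentially many queries if the families are given by an oracle.
\end{abstract}

\section{Introduction.}

Many applications of clustering need every cluster to be large enough.
A facility may be worth opening only if it serves enough demand, and a published group of records may have to contain enough people of each kind.
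We study such requirements when the objective is the sum of the cluster radii.

An instance of \textsc{Minimum Sum of Radii with Outliers} consists of a set $X$ of $n$ points, a metric $d$ on $X$, and integers $k$ and $m$.
A solution opens a set $S\subseteq X$ of at most $k$ centers and fixes an assignment $\sigma:X\to S\cup\{\mathrm{out}\}$ with $|\sigma^{-1}(\mathrm{out})|\le m$.
Its cost is $\sum_{i\in S}\max_{j\in\sigma^{-1}(i)}d(i,j)$, where an empty cluster costs nothing.
Buchem, Ettmayr, Rosado, and Wiese~\cite{BERW} introduced \emph{generalized lower bounds} for this problem.
Every point $i$ comes with a family $\calx_i\subseteq 2^X$ of \emph{allowed} sets that is closed under taking supersets, and a solution must satisfy $\sigma^{-1}(i)\in\calx_i$ for all $i\in S$.
This covers lower bounds on the size of a cluster, on its weight, and on its weight in each of many color classes.
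An empty family forbids $i$ as a center.
We call the lower bounds \emph{uniform} if all families $\calx_i$ are equal.

Without lower bounds and outliers, Charikar and Panigrahy~\cite{CP} obtained the ratio $3.504+\epsilon$, and Friggstad and Jamshidian~\cite{FJ} obtained $3.389$.
For lower bounds on the cluster sizes, Ahmadian and Swamy~\cite{AS} obtained $3.83$ without outliers and $12.365$ with outliers.
Buchem et al.~\cite{BERW} improved all these results: they achieve $3+\epsilon$ with outliers, and $3.5+\epsilon$ with outliers and generalized lower bounds.

The case without lower bounds has recently been settled.
Grandoni, Gupta, and Yadav~\cite{GGY} found a randomized polynomial time approximation scheme (PTAS) for $m=0$.
Feng et al.~\cite{Feng} gave a deterministic PTAS with outliers that runs in time $n^{O(\log(1/\epsilon))}$, and showed that this exponent is optimal under the $k$-Orthogonal Vectors Hypothesis.
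For generalized lower bounds, $3.5+\epsilon$ has to our knowledge remained the best published ratio.

\subsection{Our contribution.}

We determine the approximability of the problem with generalized lower bounds exactly; see Table~\ref{tab:results}.
Our algorithms (Theorem~\ref{thm:main}) are deterministic and allow outliers.
Our hardness results (Theorem~\ref{thm:hard}) hold for $k=2$ and $m=0$, and show that the recent approximation schemes cannot extend to this setting.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
With or without outliers & previous ratio & our ratio & $\mathsf{NP}$-hard below\\
\hline
generalized lower bounds & $3.5+\epsilon$~\cite{BERW} & \boldmath$3/2$ & \boldmath$3/2$\\
\hline
uniform generalized lower bounds & $3.5+\epsilon$~\cite{BERW} & \boldmath$4/3$ & \boldmath$4/3$\\
\hline
\end{tabular}
\caption{Polynomial time approximation ratios for \textsc{Minimum Sum of Radii}.}
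\label{tab:results}
\end{table}

We start from the relaxation of Ahmadian and Swamy~\cite{AS}, which selects balls that are large enough and ignores that they compete for points.
Merging overlapping balls makes such a selection feasible, and we show that this loses at most our target ratio $\alpha\in\{3/2,4/3\}$.
However, the relaxation is itself $\mathsf{NP}$-hard.
An approximation scheme for it would give only $\alpha+\epsilon$, and by~\cite{Feng} the exponent of its running time would presumably have to grow as $\epsilon\to0$.

We avoid this second loss by paying for the merging in advance.
Each ball gets a \emph{price} that lies between its radius and $\alpha$ times its radius, and any selection of balls can be made feasible at a cost of at most its price.
We then show that the clusters of an optimal solution can be grouped into a \emph{thin} family of sets, whose covering balls have total price at most $\alpha\cdot\OPT$.
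Thin means that, apart from two exceptions, the sets meeting any region have total diameter linear in the diameter of the region.
One lemma on trees of balls proves both statements.
It bounds the price of a merged ball, and not only its radius, which is why the factor $\alpha$ is paid only once.

Finally, a dynamic program finds a selection that is at least as cheap as every thin one.
This step follows the plan that Feng et al.~\cite{Feng} developed for their PTAS and for their $2$-approximation of the sum of diameters.
We take from them the dynamic program with few shared balls, the pivots that are fixed in advance by local density, the protection of balls that were cut earlier, the use of expanders and hitting sets, and the segmentation of the scales.
They also observed that optimal solutions for the sum of diameters are sparse in a sense close to thinness.
Their theorems concern those two objectives, whereas we need arbitrary prices, so we give a complete proof of the version that we use.

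The exponent of our running time is an absolute constant, but a very large one.
Our hardness results do not apply to lower bounds that only count points, and we do not claim optimality for that special case.

\subsection{Other related work.}

Gibson et al.~\cite{Gibson} proved that \textsc{Minimum Sum of Radii} is $\mathsf{NP}$-hard and gave a quasi-polynomial time approximation scheme.
Uniform lower bounds are an example of \emph{mergeable} constraints.
For these, Gadekar~\cite{Gadekar} obtained the ratio $8/3+\epsilon$ without outliers in time $2^{O(k\log(k/\epsilon))}n^{O(1)}$, and the ratio $2+\epsilon$ for a uniform bound on the cluster size.
Restoring feasibility by merging clusters is standard in this area~\cite{AS,BERW,Gadekar}, and our trees of balls resemble the component graphs of~\cite{BERW}.
Carving balls with geometrically distributed radii goes back to Linial and Saks~\cite{LS}, and telescoping local growth rates over the scales is familiar from tree embeddings~\cite{FRT}.

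\section{$3/2$-approximation algorithm with generalized lower bounds.}
\label{sec:main}

We treat both ratios at once: let $\alpha:=3/2$, or $\alpha:=4/3$ if the lower bounds are uniform.
We assume that $n\ge2$, that the distances are rational numbers given in binary, and that the instance is feasible.
Let $\OPT$ be its optimal cost.

Write $B(i,r):=\{j\in X:d(i,j)\le r\}$.
Let $\ell_i$ be the smallest radius $r\ge0$ with $B(i,r)\in\calx_i$, and $\ell_i:=\infty$ if there is none.
It can be found with $n$ membership queries.
As in~\cite{BERW}, the algorithm needs no other information about $\calx_i$.

A pair $(i,r)$ is \emph{admissible} if $\ell_i\le r<\infty$.
It \emph{covers} $B(i,r)$, its \emph{core} is $B(i,\ell_i)$, and its \emph{price} is
\[
\pi(i,r):=\max\Bigl\{r,\ \frac{\alpha}{2}\,(\ell_i+r)\Bigr\}.
\]
Let $\calb$ be the set of the at most $n^2$ admissible pairs $(i,r)$ in which $r$ is the distance from $i$ to some point.
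For every admissible pair, $\calb$ contains a pair with the same ball and no larger price.
A \emph{cover} is a set of at most $k$ pairs from $\calb$ that cover all but at most $m$ points.
The price of a set of pairs is the sum of their prices.
In Subsection~\ref{sub:round} we prove that the price pays for making a cover feasible.

\begin{lem}\label{lem:round}
Given a cover, we can compute in polynomial time a feasible solution whose cost is at most the price of the cover.
\end{lem}

We will not find a cheapest cover.
It suffices to compete with covers of the following kind.

\begin{defn}\label{def:thin}
A family $\calo=(O_1,\dots,O_q)$ of nonempty subsets of $X$ is \emph{thin} if for every nonempty $Y\subseteq X$, the members of $\calo$ that meet $Y$, with at most two exceptions, have total diameter at most $4\diam(Y)$.
A \emph{thin solution} consists of a thin family with $q\le k$ whose union misses at most $m$ points, and for each member a pair from $\calb$ that covers it.
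Its price is the sum of the prices of these $q$ pairs.
\end{defn}

The next two lemmas are proved in Subsections~\ref{sub:thin} and~\ref{sub:dp}.

\begin{lem}\label{lem:thin}
There is a thin solution of price at most $\alpha\cdot\OPT$.
\end{lem}

\begin{lem}\label{lem:dp}
In polynomial time we can compute a cover whose price is at most the price of every thin solution.
\end{lem}

By Lemma~\ref{lem:thin}, the cover from Lemma~\ref{lem:dp} has price at most $\alpha\cdot\OPT$.
Applying Lemma~\ref{lem:round} to it gives our main result.

\begin{thm}\label{thm:main}
\textsc{Minimum Sum of Radii with Outliers} with generalized lower bounds has a deterministic polynomial time $3/2$-approximation algorithm.
For uniform generalized lower bounds it has a deterministic polynomial time $4/3$-approximation algorithm.
\end{thm}

Appendix~\ref{apx:hard} shows that both ratios are optimal.

\subsection{Computing a feasible solution.}
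\label{sub:round}

We describe connected groups of balls by trees.

\begin{defn}
A \emph{skeleton} is a nonempty tree $T$ with edge lengths and three kinds of vertices.
\begin{enumerate}[noitemsep]
\item A \emph{ball vertex} has a label $(i,a,b)$ with $i\in X$ and $\ell_i\le a\le b<\infty$.
\item Each ball vertex has exactly two \emph{leaves}, attached by edges of lengths $a$ and $b$.
\item A \emph{junction} is labeled by a point $x\in X$ and has at least two neighbors.
Each of them is a ball vertex $(i,a,b)$ with $d(i,x)\le a$, and the edge to it has length $a$.
\end{enumerate}
There are no other edges.
Let $\len(T)$ be the largest length of a path in $T$, let $b_{\max}(T)$ be the largest value $b$ in a label, and let $X(T)$ be the union of the balls $B(i,b)$ over all ball vertices.
\end{defn}

The triangle inequality gives $\diam(X(T))\le\len(T)$.

\begin{lem}\label{lem:skeleton}
Given a skeleton $T$, we can compute in polynomial time an admissible pair $(c,R)$ that covers $X(T)$ and satisfies
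\[
\pi(c,R)\le\max\Bigl\{b_{\max}(T),\ \frac{\alpha}{2}\len(T)\Bigr\}.
\]
The center $c$ is the point of a ball vertex or, only if $\alpha=4/3$, the point of a junction.
\end{lem}

\begin{proof}
Let $\lambda:=\len(T)$, and let $\ecc(v)$ be the largest length of a path that starts in $v$.
Call $v$ a \emph{candidate} if it is a ball vertex, or if it is a junction and $\alpha=4/3$.
If $c$ is the point of a candidate $v$, then $B(c,\ecc(v))\supseteq X(T)$ by the triangle inequality.
We claim that also
\begin{equation}\label{eq:cand}
\ell_c\le\ecc(v)\qquad\text{and}\qquad\ell_c+\ecc(v)\le\lambda .
\end{equation}
Let $v$ be a ball vertex $(c,a,b)$.
A longest path from $v$ avoids one of its two leaves, so it can be extended beyond $v$ by at least $a$.
Hence
\begin{equation}\label{eq:ball}
\ecc(v)\le\lambda-a,
\end{equation}
and \eqref{eq:cand} follows from $\ell_c\le a\le\ecc(v)$.
Now let $v$ be a junction.
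A longest path from $v$ avoids some neighbor $(i',a',b')$.
This neighbor has a leaf at distance $2a'$ from $v$, so $2a'\le\ecc(v)\le\lambda-2a'$.
The ball $B(c,2a')$ contains $B(i',a')$, which is allowed for $i'$ and, by uniformity, for $c$.
Thus $\ell_c\le2a'$, which proves \eqref{eq:cand}.

By \eqref{eq:cand}, it remains to find a candidate $v$ with $\ecc(v)\le\max\{b_{\max}(T),\alpha\lambda/2\}$; then we take $R:=\ecc(v)$.
Consider a path of length $\lambda$ between two leaves, and an edge of this path that contains its midpoint.
Every vertex of $T$ is within distance $\lambda/2$ of the midpoint.
One end of the edge is a ball vertex $v$, say with label $(i,a,b)$.
Let $s$ be the distance from $v$ to the midpoint, so that $\ecc(v)\le\lambda/2+s$.

If the other end is a leaf, then the path ends there, and $\lambda/2+s$ is the length of the edge.
Hence $\ecc(v)\le b$.

Otherwise, the other end is a junction $x$.
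Then $s\le a$, and adding \eqref{eq:ball} gives $2\ecc(v)\le3\lambda/2$, which suffices for $\alpha=3/2$.
Moreover, $\ecc(x)\le\lambda/2+a-s$, and therefore
\[
2\ecc(v)+\ecc(x)\le(\lambda/2+s)+(\lambda-a)+(\lambda/2+a-s)=2\lambda .
\]
So $v$ or $x$ has eccentricity at most $2\lambda/3$, which suffices for $\alpha=4/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Join two pairs of the cover if their cores intersect, and take a spanning tree of each connected component $Q$.
Turn each pair $(i,r)\in Q$ into a ball vertex $(i,\ell_i,r)$ with its two leaves.
Subdivide each edge of the spanning tree by a junction whose point lies in both cores.
This gives a skeleton $T$.
A path uses at most two edges at each ball vertex, so $\len(T)\le\sum_{(i,r)\in Q}(\ell_i+r)$.
Lemma~\ref{lem:skeleton} yields a pair $(c_Q,R_Q)$ that covers all balls of $Q$, with
\[
R_Q\le\max\Bigl\{\max_{(i,r)\in Q}r,\ \frac{\alpha}{2}\sum_{(i,r)\in Q}(\ell_i+r)\Bigr\}\le\sum_{(i,r)\in Q}\pi(i,r).
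\]

Cores from different components are disjoint, and $c_Q$ lies in a core of $Q$, so the centers $c_Q$ are distinct.
Assign all points in the cores of $Q$ to $c_Q$.
Assign every other covered point to the center of some component that covers it, and declare the rest outliers.
If $c_Q$ comes from a ball vertex, its cluster contains its own core and is allowed.
If it comes from a junction, the lower bounds are uniform, and the cluster is allowed because it contains some core.
There are at most $k$ centers and $m$ outliers, and the cost is at most $\sum_QR_Q$.
\end{proof}

\subsection{Existence of a thin solution.}
\label{sub:thin}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $S$ be the center set of an optimal solution, and let $r_i$ be the radius of the cluster of $i\in S$.
The ball $B(i,r_i)$ contains this cluster, so $r_i\ge\ell_i$.
For a nonempty $G\subseteq S$ define
\[
w(G):=\sum_{i\in G}r_i\qquad\text{and}\qquad O(G):=\bigcup_{i\in G}B(i,r_i).
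\]
Call $G$ \emph{compact} if there is a skeleton $T$ with $\len(T)\le2w(G)$ whose ball vertices are $(i,a_i,a_i)$, one for each $i\in G$, for some values $a_i\ge r_i$.
In such a skeleton, $\len(T)$ is the maximum over all paths of $2\sum a_i$, where the sum is over the ball vertices on the path.
Singletons are compact.
Choose a partition of $S$ into as few compact groups as possible.

For each group $G$ we have $\diam(O(G))\le2w(G)$ and $b_{\max}(T)\le w(G)$.
By Lemma~\ref{lem:skeleton}, some pair in $\calb$ of price at most $\alpha\,w(G)$ covers $O(G)$.
These prices sum to at most $\alpha\cdot\OPT$.
There are at most $k$ groups, and the sets $O(G)$ miss at most $m$ points.
It remains to show that these sets form a thin family.

Let $Y$ be a nonempty set of diameter $D$.
Let $G_1,\dots,G_q$ be the groups for which $O(G_j)$ meets $Y$, ordered by nonincreasing value of $w$.
Suppose that $q\ge3$ and $\sum_{j\ge3}w(G_j)\ge2D$.
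Fix $x\in Y$.
In each $G_j$ choose a center $i$ such that $B(i,r_i)$ meets $Y$, and increase $a_i$ by $D$.
Now $d(i,x)\le a_i$, so we can attach the $q$ chosen ball vertices to one new junction $x$.
This gives a skeleton for $G_1\cup\dots\cup G_q$.
A path in it enters at most two of the old skeletons, and the length of each of them has grown by at most $2D$.
Hence the new skeleton has length at most
\[
2w(G_1)+2w(G_2)+4D\le2\sum_{j=1}^qw(G_j).
\]
So the union is compact, contrary to the choice of the partition.
We conclude that $\sum_{j\ge3}\diam(O(G_j))\le2\sum_{j\ge3}w(G_j)\le4D$.
\end{proof}

\subsection{Computing a cheap cover.}
\label{sub:dp}

A \emph{partition tree} of a set $Z$ is a rooted tree of nonempty sets with root $Z$, in which each inner node has two children and is their disjoint union.
A set $O$ \emph{crosses} a set $C$ if it meets $C$ but is not contained in $C$.
The following lemma is proved in Section~\ref{sec:cells}.

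\begin{lem}\label{lem:cells}
There is an absolute constant $K$ such that, given $(X,d)$, we can compute in polynomial time a family $\calc\subseteq2^X$ with the following property.
For every thin family $\calo$ there is a partition tree of $X$ whose leaves are singletons, whose nodes belong to $\calc$, and in which each node is crossed by at most $K$ members of $\calo$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
We fill a table indexed by $C\in\calc$, by $H\subseteq\calb$ with $|H|\le K$, and by integers $0\le k'\le k$ and $0\le m'\le m$.
The entry $F[C,H,k',m']$ is either undefined or a set of at most $k'$ pairs that, together with $H$, cover all but at most $m'$ points of $C$.
If $C$ is a singleton, we store a cheapest such set, which needs at most one pair.
Otherwise we store a cheapest set of the form
\[
H'\cup F[C_1,H_1,k_1,m_1]\cup F[C_2,H_2,k_2,m_2].
\]
Here $C$ is the disjoint union of nonempty sets $C_1,C_2\in\calc$, the set $H'\subseteq\calb$ has at most $K$ pairs, $H_1,H_2\subseteq H\cup H'$, $|H'|+k_1+k_2\le k'$, and $m_1+m_2\le m'$.
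Filling the table by increasing $|C|$ takes polynomial time.
We return $F[X,\emptyset,k,m]$.

Fix a thin solution with family $\calo$, and its tree from Lemma~\ref{lem:cells}.
For a node $C$, let $H(C)$ be the set of pairs of the members that cross $C$.
Let $I(C)$ be the subfamily of members contained in $C$, and let $m(C)$ be the number of points of $C$ that lie in no member.
We claim that for all $k'\ge|I(C)|$ and $m'\ge m(C)$, the entry $F[C,H(C),k',m']$ is defined, and its price is at most the total price of the members in $I(C)$.

This is clear for a singleton.
If $C$ has children $C_1$ and $C_2$, let $H'$ consist of the pairs of those members of $I(C)$ that are contained in neither child.
These members cross $C_1$, so $|H'|\le K$.
Also, $H(C_1),H(C_2)\subseteq H(C)\cup H'$.
The claim follows by induction, with $k_j=|I(C_j)|$ and $m_j=m(C_j)$.
At the root we have $H(X)=\emptyset$, which proves the lemma.
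\end{proof}

\section{Computing partition trees for all thin families.}
\label{sec:cells}

We now prove Lemma~\ref{lem:cells}.
The main work is the case of polynomially bounded integer distances.
Let $\delta$ be a pseudometric on a set $Z$ of at most $n$ points.
Call a family of nonempty subsets of $Z$ \emph{light} if the following holds for every $\delta$-ball of radius $D\ge n$: at most $16$ of the members that meet the ball have diameter more than $D$, and the other members that meet it have total diameter at most $16D$.

\begin{lem}\label{lem:bounded}
Suppose that $\delta$ takes integer values of at most $2^{66}n^3$.
In time $n^{O(1)}$ we can compute a family $\calc_Z\subseteq2^Z$, no set of which separates two points at $\delta$-distance $0$, with the following property.
For every light family there is a partition tree of $Z$ whose leaves have diameter at most $2^{32}n$, whose nodes belong to $\calc_Z$, and in which each node is crossed by at most $K_0:=16+31\cdot2^{16}$ members.
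\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:cells}, assuming Lemma~\ref{lem:bounded}]
Scale $d$ so that the smallest positive distance is $1$, and put $\theta_j:=(2^{33}n)^j$.
Let $\delta_j$ be the shortest path pseudometric of the complete graph on $X$ with edge lengths $\lfloor d(x,y)/\theta_j\rfloor$.
A simple path has fewer than $n$ edges, so
\begin{equation}\label{eq:round}
\theta_j\,\delta_j(x,y)\le d(x,y)\le\theta_j\bigl(\delta_j(x,y)+n\bigr).
\end{equation}
Let $\calz_j$ be the partition of $X$ into classes of points at $\delta_j$-distance $0$.
Then $\calz_{j-1}$ refines $\calz_j$.
Each class of $\calz_j$ has $d$-diameter at most $n\theta_j$, and each set of $d$-diameter less than $\theta_j$ lies in one class.
Let $j^*$ be minimal with $\theta_{j^*}>\diam(X)$; it is polynomial in the input length.
For all $1\le j\le j^*$ and $Z\in\calz_j$, apply Lemma~\ref{lem:bounded} to $Z$ and $\delta_{j-2}$.
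Let $\calc$ consist of all nonempty intersections $P\cap P'$ of two computed sets, where $P=P'$ is permitted.

Let $\calo$ be thin and $Z\in\calz_j$.
By \eqref{eq:round}, a $\delta_{j-2}$-ball of radius $D\ge n$ has $d$-diameter at most $3D\theta_{j-2}$.
So the members that meet it have, with two exceptions, total $\delta_{j-2}$-diameter at most $12D$.
Hence the nonempty sets $O\cap Z$ with $O\in\calo$ form a light family.
Let $T_Z$ be its partition tree.
Every leaf $P'$ of $T_Z$ has the following properties.
\begin{enumerate}[noitemsep]
\item By \eqref{eq:round}, its $d$-diameter is less than $\theta_{j-1}$, so it lies in one class of $\calz_{j-1}$.
\item It is a union of classes of $\calz_{j-2}$.
\item It is crossed by at most $K_0+6$ members of $\calo$.
Indeed, at most $K_0$ of them cross it inside $Z$.
Any other one leaves $Z$ and so has diameter at least $\theta_j>\diam(P')$.
By thinness, at most six such members meet $P'$.
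\end{enumerate}

We build the desired tree in stages $j=j^*,\dots,1$, starting from the single node $X$.
Before stage $j$, each current leaf $P$ is a computed set, lies in some $Z\in\calz_j$, is a union of classes of $\calz_{j-1}$, and is crossed by at most $K_0+6$ members.
We attach to $P$ the tree of the sets $P\cap P'$ for the nodes $P'$ of $T_Z$, omitting empty and repeated sets.
A member that crosses $P\cap P'$ either crosses $P$, or crosses $P'$ inside $Z$.
So there are at most $K:=2K_0+6$ such members.
If $P'$ is a leaf of $T_Z$, then $P\cap P'$ is empty or equal to $P'$ by the first property.
Thus the three properties restore the invariant for stage $j-1$.
After stage $1$, all leaves have diameter less than $1$ and are singletons.
\end{proof}

The rest of this section proves Lemma~\ref{lem:bounded}.
From now on, all balls and diameters refer to $(Z,\delta)$, and all radii that we choose are integers.
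We use two known results.

\begin{fact}[Linial, Luby, Saks, and Zuckerman~\cite{LLSZ}]\label{fact:hit}
Given integers $A,N$ and $\eta\in(0,1)$, one can construct deterministically, in time polynomial in $AN/\eta$, a subset of $[A]^N$ that meets every product set $R_1\times\dots\times R_N\subseteq[A]^N$ of size at least $\eta A^N$.
\end{fact}

\begin{fact}[Margulis, Gabber and Galil; see~{\cite[Section~8]{HLW}}]\label{fact:exp}
There is a constant $c_0>0$ such that for every $M$ one can construct, in time polynomial in $M$, a graph on $M^2$ vertices of degree at most $8$ in which every set $F$ of at most half of the vertices has at least $c_0|F|$ neighbors outside $F$.
\end{fact}

In such a graph, if a set contains at least half of the vertices, then the fraction of vertices at distance more than $t$ from it is at most $(1+c_0)^{-t}$.

\subsection{Computing the family.}

\paragraph{Levels and pivots.}
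Let $D_0$ be the least power of two that is at least $2^{30}n$.
Let $D_{\max}$ be the least power of two that is at least $D_0$ and at least $\diam(Z)$.
The \emph{levels} are the $O(\log n)$ powers of two from $D_0$ to $D_{\max}$.
If $D_{\max}=D_0$, the single node $Z$ is a valid tree, so we assume otherwise.

For a level $D>D_0$ and a point $z\in Z$, put $\rho:=D/8$ and define \emph{pivots} $p_1,p_2,\dots$ greedily.
Among the points of $B(z,D)$ at distance more than $\rho$ from all earlier pivots, $p_i$ is one that maximizes $|B(p_i,\rho/2)|$.
We stop when no such point is left.
With $N_s:=2^{2^s}$, \emph{block} $0$ consists of the pivot indices up to $N_0$, and block $s\ge1$ of those in $(N_{s-1},N_s]$.
A \emph{task} is a triple $(D,z,s)$ whose block $I$ is nonempty.
For a task we write
\[
L:=2^s,\qquad N:=N_s=2^L,\qquad h:=\rho/L .
\]
Note that $|I|\le N\le n^2$ and that $h$ is an integer.

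\paragraph{Radii.}
The radius of a pivot $i\in I$ is the sum of a base and an offset.

To obtain the bases, identify $I$ with a subset of the field $\F_N$, and take a polynomial $f$ of degree at most $4$ over $\F_N$.
Let $J_i\in\{0,\dots,L\}$ be the number of leading zeros of $f(i)$, viewed as a string of $L$ bits.
The \emph{base} is $b_i:=\rho+hJ_i$.
For a random $f$, the $J_i$ are $5$-wise independent, and $\Pr[J_i\ge j]=2^{-j}$ for $0\le j\le L$.

The \emph{offsets} are the integers in $[0,2\rho)$.
They form $2L$ \emph{slots} $[jh,(j+1)h)$, for $0\le j<2L$.
Let $\nu$ be the distribution that is uniform within each slot and gives total probability $4^{-j}$ to the slots with index at least $j$.
An offset in slot $j$ thus has probability between $\frac34\,4^{-j}/h$ and $4^{-j}/h$.

Let $c$ be the absolute constant from Lemma~\ref{lem:radii} below, and put $A:=2^{29}N^{c+3}$.
Fix a power of two $M=n^{O(1)}$ that is at least $A$ and at least $4^{2L}h$ for all tasks.
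For each task, fix a map $e$ from $\F_M$ to the offsets that sends the uniform distribution to $\nu$, and identify $[A]$ with a subset of $\F_M$.
A \emph{seed} is a pair $\omega=(\omega_0,\omega_1)\in\F_M^2$.
It gives each symbol $\xi\in[A]$ the offset $e_\omega(\xi):=e(\omega_0+\xi\omega_1)$.
For a random seed, these offsets are pairwise independent and have distribution $\nu$.

An \emph{option} for a task consists of a polynomial $f$ and a point $(\xi_i)_{i\in I}$ of the set that Fact~\ref{fact:hit} provides in $[A]^I$ for $\eta=N^{-c}/4$.
There are $N^{O(1)}$ options.
Together with a seed, an option defines the radii
\[
t_i:=b_i+e_\omega(\xi_i)\in[\rho,D/2)\qquad(i\in I).
\]
We view the seeds as the vertices of the graph from Fact~\ref{fact:exp}.
For a given task, two seeds are \emph{near} if their distance is at most $\lceil\log_{1+c_0}(8N)\rceil$.
Each seed is near $N^{O(1)}$ seeds.

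\paragraph{The recursion.}
A \emph{state} consists of a task $(D,z,s)$, a seed, and a nonempty set $U\subseteq B(z,D)$.
We start with $U=Z$, the task $(D_{\max},z_0,0)$ for a fixed $z_0\in Z$, and every seed.
In each state we do the following for every option.
We go through $i\in I$ in increasing order and split the current set, initially $U$, into its \emph{piece} inside $B(p_i,t_i)$ and its \emph{remainder} outside.
The remainder becomes the current set.
All nonempty sets that arise, including $Z$, are added to $\calc_Z$.

The piece of $p_i$ is passed to the task $(D/2,p_i,0)$, unless $D/2=D_0$.
The last remainder is passed to $(D,z,s+1)$ if this is a task.
Otherwise it is empty, since every point of $B(z,D)$ is within distance $\rho$ of a pivot.
These at most $N+1$ tasks are the \emph{successors} of $(D,z,s)$.
Each nonempty set is passed with every seed that is near the current one.
All sets are Boolean combinations of balls, so they separate no two points at distance $0$.

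\begin{lem}
The recursion visits $n^{O(1)}$ states, and hence runs in time $n^{O(1)}$.
\end{lem}

\begin{proof}
Fix $x\in Z$ and put $g_D:=|B(x,4D)|/|B(x,D/16)|$.
The product of $g_D$ over all levels telescopes to at most $n^6$.
Suppose that $x$ belongs to the set of a state with task $(D,z,s)$ and $s\ge1$.
Then $x$ is at distance more than $\rho$ from the first $N_{s-1}$ pivots.
By the greedy rule, the balls of radius $\rho/2=D/16$ around these pivots have at least $|B(x,D/16)|$ points each.
They are disjoint and lie in $B(x,4D)$, so $N_{s-1}\le g_D$.
Consequently, if $x$ passes through the blocks $0,\dots,s$ on level $D$, then $N_0\cdots N_s\le N_s^2\le4g_D^4$; this also holds for $s=0$.

The states whose sets contain $x$ form a forest with $M^2$ roots.
A state with parameter $N$ has $N^{O(1)}$ children in this forest.
By the bound above, the product of the values $N$ along any downward path is at most $\prod_D4g_D^4=n^{O(1)}$.
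So the forest has $n^{O(1)}$ leaves and depth $O(\log n)$.
Summing over $x$ proves the lemma.
\end{proof}

\subsection{Choosing the radii.}

Fix a light family.
The choices in this subsection depend on it, and are made only in the analysis.
They do not depend on the seed or on the set of a state.

Fix a level $D>D_0$ and a point $z$.
A member is \emph{small} if it meets $B(z,D)$ and has diameter at most $D$.
The small members have total diameter at most $16D=128\rho$.
A radius $t$ at the pivot $p_i$ \emph{reaches} a member $O$ if $B(p_i,t)$ meets $O$, and it \emph{cuts} $O$ if $O$ crosses this ball.
At most $\diam(O)$ radii at $p_i$ cut $O$.

\begin{lem}\label{lem:radii}
There is an absolute constant $c\in\mathbb N$ such that the following holds.
We can choose a polynomial $f$ for each block, declare at most $256$ of the pivots for $(D,z)$ \emph{hard} and the others \emph{soft}, and give each pivot $i$ a nonempty collection $\calg_i$ of at most $2^{27}$ subsets of $[b_i,b_i+2\rho)$, with the following properties.
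\begin{enumerate}[label=\normalfont(R\arabic*),noitemsep,leftmargin=1.3cm]
\item\label{r1} Suppose that each radius $t_i$ lies in a set of $\calg_i$.
Then a hard pivot cuts at most $256$ small members, and a soft pivot cuts no small member that is not reached by an earlier pivot.
\item\label{r2} For each hard pivot $i$ and any list of at most $31\cdot2^{16}$ numbers, some set in $\calg_i$ has distance more than $2^{-28}D$ from all of these numbers.
\item\label{r3} For each block $I$ and all choices $G_i\in\calg_i$, we have $\prod_{i\in I}\nu(G_i-b_i)\ge N^{-c}$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Choosing the bases.}
Consider a block $I$, a random polynomial $f$, and a small member $O$.
For $i\in I$, let $j_i\ge0$ be the least integer such that the radius $\rho+j_ih$ at $p_i$ reaches $O$.
Let $q_i:=\Pr[J_i\ge j_i]$ be the probability that the base $b_i$ reaches $O$.
Define $\tau_i(O):=4^{-\max\{0,\,j_i-J_i\}}$ if no earlier base of the block reaches $O$, and $\tau_i(O):=0$ otherwise.
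We have
\[
\mathbb E\bigl[4^{-\max\{0,\,j_i-J_i\}}\bigr]\le\sum_{r=0}^{\min\{j_i,L\}}2^{-r}\,4^{r-j_i}\le2q_i+\frac2N .
\]
Let $Q_i$ be the sum of $q_{i'}$ over the earlier indices $i'$ of the block.
Given $J_i$, the number of earlier bases that reach $O$ is a sum of $4$-wise independent indicators with mean $Q_i$.
Its fourth central moment is at most $Q_i+3Q_i^2$.
So it is zero with probability at most $\min\{1,4/Q_i^2\}$, where we read the minimum as $1$ for $Q_i=0$.
For each integer $r\ge0$, the indices with $Q_i\in[r,r+1)$ satisfy $\sum q_i\le2$.
Therefore
\[
\mathbb E\Bigl[\sum_{i\in I}\tau_i(O)\Bigr]\le2+2\sum_{i\in I}q_i\min\{1,4/Q_i^2\}=O(1).
\]
Summing over the small members, we can fix $f$ such that
\begin{equation}\label{eq:threat}
\sum_{O\text{ small}}\diam(O)\sum_{i\in I}\tau_i(O)=O(D).
\end{equation}

\emph{Choosing the sets.}
Initially all small members are \emph{active}.
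We process all pivots of all blocks in order.
At pivot $i$, a radius is \emph{blocked} if it cuts an active member.
Let $u_i$ be the least $u\in\{0,\dots,L-1\}$ such that at most half of the radii in $[b_i+uh,\,b_i+(u+1)h)$ are blocked.
If there is such a $u$, the pivot is soft, and $\calg_i$ contains a single set: the unblocked radii in $[b_i+u_ih,\,b_i+2\rho)$.
Otherwise the pivot is hard, and we put $u_i:=L$.
In both cases we then deactivate all members that the radius $b_i+u_ih$ reaches.

At least $u_ih/2$ radii below $b_i+u_ih$ were blocked.
So the members deactivated at pivot $i$ have total diameter at least $u_ih/2$, which is $\rho/2$ for a hard pivot.
Each member is deactivated at most once.
Hence there are at most $256$ hard pivots, and $\sum_{i\in I}u_i\le256L$ for each block.

For a hard pivot $i$, call a radius in $[b_i+\rho,\,b_i+2\rho)$ \emph{sparse} if it cuts at most $256$ small members.
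At least half of these $\rho$ radii are sparse, since the small members have total diameter at most $128\rho$.
Divide the range into $2^{27}$ intervals of length $2^{-30}D$.
Call an interval \emph{usable} if at least a quarter of its radii are sparse.
At least a third of the intervals are usable.
For each usable interval, we put the set of its sparse radii into $\calg_i$.

\emph{Verifying the properties.}
Every radius in a set of $\calg_i$ is at least $b_i+u_ih$.
So a small member that no earlier pivot reaches is still active, and \ref{r1} follows.
Each number is within distance $2^{-28}D$ of at most $10$ intervals.
Since $10\cdot31\cdot2^{16}<2^{27}/3$, we get \ref{r2}.

For \ref{r3}, abbreviate $\nu_i:=\nu(G_i-b_i)$.
Each of the at most $256$ hard pivots has $\nu_i\ge2^{-30}N^{-4}$.
A soft pivot has $\nu_i\ge4^{-u_i-1}$, because $G_i-b_i$ contains half of slot $u_i$.
Hence the soft pivots with $u_i\ge1$ contribute a factor of at least $16^{-256L}$.

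It remains to consider the pivots with $u_i=0$.
Here $\nu_i=1-\beta_i$, where $\beta_i$ is the $\nu$-probability of the offsets that give blocked radii.
As also $\nu_i\ge1/4$, we have $\nu_i\ge\exp(-2\beta_i)$.
Let $O$ be active at pivot $i$, so that no earlier base reaches it.
An offset whose radius cuts $O$ lies in a slot with index at least $j_i-J_i-1$, and so has probability at most $4\tau_i(O)/h$.
There are at most $\diam(O)$ such offsets.
By \eqref{eq:threat}, $\sum_i\beta_i=O(D/h)=O(L)$.
Altogether, $\prod_{i\in I}\nu_i\ge2^{-O(L)}=N^{-O(1)}$.
\end{proof}

\subsection{Building the tree.}

Apply Lemma~\ref{lem:radii} to all pairs $(D,z)$.
A seed $\omega$ is \emph{accurate} for a task if for all $i\in I$ and $G\in\calg_i$, the fraction of symbols $\xi$ with $b_i+e_\omega(\xi)\in G$ is at least $(1-1/N)\,\nu(G-b_i)$.
A seed is \emph{good} for a task if it is accurate and, for each successor, it is near a seed that is good for this successor.

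\begin{lem}\label{lem:seeds}
For every task, at least half of the seeds are good.
\end{lem}

\begin{proof}
By \ref{r3}, each set $G\in\calg_i$ has $\nu(G-b_i)\ge N^{-c}$.
By pairwise independence and Chebyshev's inequality, a random seed violates the condition for $G$ with probability at most $N^{c+2}/A$.
There are at most $2^{27}N$ sets, so at most a quarter of the seeds are not accurate.
By induction, at least half of the seeds are good for each successor.
By Fact~\ref{fact:exp}, the fraction of seeds that are not near a good seed of a given successor is at most $1/(8N)$.
Over all successors, this excludes a fraction of at most $(N+1)/(8N)\le1/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
We select one option in each state, top-down, starting from an initial state with a good seed.
The resulting splits form the tree.
The root has level $D_{\max}$.
A split on level $D$ produces a piece of level $D/2$ and a remainder of level $D$.
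Thus every node of level $D$ lies in a ball of radius $D$.
The nonempty leaves have level $D_0$ and diameter at most $2D_0\le2^{32}n$.
We maintain the following invariant.
\begin{center}
$(*)$\quad Each node of level $D$ is crossed by at most $31\cdot2^{16}$ members of diameter at most $D$.
\end{center}

Consider a state with task $(D,z,s)$ and a good seed.
Let $U_0$ be the set with which this branch entered level $D$, that is, the set of its state with task $(D,z,0)$.
The \emph{obstacles} are the members of diameter at most $D$ that cross $U_0$.
By $(*)$ and \ref{r2}, we can choose for each hard pivot $i\in I$ a set $G_i\in\calg_i$ such that
\begin{equation}\label{eq:avoid}
|t-\delta(p_i,O)|>2^{-28}D\qquad\text{for all }t\in G_i\text{ and all obstacles }O,
\end{equation}
where $\delta(p_i,O):=\min_{y\in O}\delta(p_i,y)$.
For a soft pivot, let $G_i$ be its only set.
We use the polynomial from Lemma~\ref{lem:radii}.
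The seed is accurate, so by \ref{r3} the symbol vectors that give $t_i\in G_i$ for all $i\in I$ form a product set of relative size at least $(1-1/N)^NN^{-c}\ge N^{-c}/4$.
By Fact~\ref{fact:hit}, some option gives such radii.
We select it, and pass each set on with a near seed that is good for the successor.

We now verify $(*)$ for a node $U$ of level $D'$, using only the choices made above $U$.
Let $O$ be a member of diameter at most $D'$ that crosses $U$, and consider the lowest ancestor of $U$ that contains $O$.
The pivot that splits this ancestor cuts $O$, and no earlier pivot of the same list reaches $O$.
If this split is on level $D$, we say that $O$ is \emph{first cut} on level $D$.
As $D\ge D'$, the member $O$ is small there, so the pivot is hard by \ref{r1}.
Hence at most $256^2=2^{16}$ of these members are first cut on any one level.

There are at most $30$ levels $D$ with $D'\le D<2^{30}D'$.
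It remains to show that at most one higher level contributes.
Suppose that two such members $O_1$ and $O_2$ are first cut on levels $D_1>D_2\ge2^{30}D'$.
Then $O_1$ meets the set with which the branch entered level $D_2$, but is not contained in it.
So $O_1$ is an obstacle on this level.
Both members meet $U$, which has diameter at most $2D'$, so $\diam(O_1\cup O_2)\le4D'$.
The hard pivot $p_i$ that first cuts $O_2$ therefore satisfies
\[
|t_i-\delta(p_i,O_1)|\le4D'\le2^{-28}D_2,
\]
contrary to \eqref{eq:avoid}.
This proves $(*)$.

By lightness, at most $16$ members of diameter more than $D'$ meet $U$.
So at most $K_0$ members cross $U$.
Omitting empty and repeated sets gives the required partition tree.
\end{proof}

\appendix

\section{Barriers of $3/2$ and $4/3$.}
\label{apx:hard}

\begin{thm}\label{thm:hard}
Let $\alpha=3/2$ for generalized lower bounds and $\alpha=4/3$ for uniform generalized lower bounds.
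The following statements hold even for $k=2$ and $m=0$.
\begin{enumerate}[noitemsep]
\item Unless $\mathsf P=\mathsf{NP}$, no polynomial time algorithm has an approximation ratio below $\alpha$.
This holds even if each $\calx_i$ is given by a lower bound on the total weight of the cluster.
\item If the families are given by a membership oracle, every deterministic algorithm with a ratio below $\alpha$ makes $2^{\Omega(n)}$ queries in the worst case.
\end{enumerate}
\end{thm}

\begin{proof}
Let $t:=1$ in the general case and $t:=2$ in the uniform case.
The points are $a,a',b,b'$ and a set $V$ of $q$ further points.
Join $a$ to $a'$ and to every point of $V$ by edges of length $t$.
Join $b$ to $b'$ and to every point of $V$ by edges of length $1$.
Let $d$ be the shortest path metric.
We will choose an upward closed family $\calx$ that contains $X$ but not $\emptyset$, and in which membership of a set depends only on its intersection with $V$.
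In the uniform case, every point has the family $\calx$.
In the general case, $a$ and $b$ have the family $\calx$, and all other families are empty.

Suppose that $V$ can be partitioned into two sets $V_a,V_b\in\calx$.
Then the clusters $V_a\cup\{a,a'\}$ and $V_b\cup\{b,b'\}$, with centers $a$ and $b$, have cost $t+1$.

If there is no such partition, every feasible solution consists of the single cluster $X$.
We have $d(a,b')=t+2$, $d(b,a')=2t+1$, $d(a',b')=2t+2$, and $d(v,a')=2t$ for $v\in V$.
So the cost is at least $3$ in the general case and at least $4$ in the uniform case.
In both cases it is at least $\alpha(t+1)$.
Hence an algorithm with a ratio below $\alpha$ decides whether the partition exists.

For the first statement, take an instance of the $\mathsf{NP}$-complete problem \textsc{Partition}~\cite{Karp}, with $q$ positive integers of sum $2W$.
Use them as the weights of $V$, give the other points weight $0$, and let $\calx$ consist of the sets of weight at least $W$.
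An empty family is expressed by the lower bound $2W+1$.

For the second statement, let $q\ge4$ be even, and let $\calx$ consist of the sets with more than $q/2$ points of $V$.
Then no partition exists.
If the algorithm makes fewer than $\frac12\binom{q}{q/2}$ queries, there is a set $V_a\subseteq V$ of size $q/2$ such that no queried set intersects $V$ in exactly $V_a$ or $V\setminus V_a$.
Add to $\calx$ all supersets of $V_a$ and of $V\setminus V_a$.
Now a partition exists, but no answer of the oracle has changed.
So the algorithm returns the same solution, whose cost is at least $\alpha$ times the new optimum.
\end{proof}

\end{document}
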